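# Simple polynomial representations beyond gl(m|n): q-Schur algebras of Verlinde type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Lin and Zhou classified the simple polynomial modules of quantum $\mathfrak{gl}(m|n)$ at a root of unity. In quantum characteristic $l$, "even" and "odd" are the two extreme members of a family of $l-1$ types. We classify the simple modules of the Schur algebra attached to an arbitrary sequence of types, over any field, by explicit inequalities on the highest weight. Using only the two extreme types recovers their theorem for $l\ge3$, now for every Borel subalgebra. Taking $q=1$ classifies the simple polynomial representations of $GL(X)$ for every object $X$ of the Verlinde category $\mathrm{Ver}_p$.

## 1. Introduction

Let $\mathbb F$ be any field and $q\in\mathbb F^\times$. Put $[a]=(q^a-1)/(q-1)$, read as $a$ if $q=1$. Assume that $[l]=0$ for some $l>0$, and take $l$ minimal. Let $H_r$ be the Hecke algebra of $\mathfrak S_r$, with $(T_a-q)(T_a+1)=0$. Write $\circ$ for the induction product of modules.

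For $1\le k<l$, let $C_k$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_k\ge0)$ with $\lambda_1-\lambda_k\le l-k$. Each $\lambda\in C_k$ labels a simple $H_{|\lambda|}$-module $D_k^\lambda$ constructed by Wenzl [We]. For $q=1$ these are the completely splittable modules of [Kl].

Fix a sequence of *types* $\mathbf k=(k_1,\dots,k_N)$ with $1\le k_t<l$. A *weight* is a tuple $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^N)\in\prod_t C_{k_t}$. We call its components *rows*. Put
$$M(\boldsymbol\lambda)=D_{k_1}^{\lambda^1}\circ\dots\circ D_{k_N}^{\lambda^N},\qquad S(\mathbf k,r)=\operatorname{End}_{H_r}\Big(\bigoplus_{|\boldsymbol\lambda|=r}M(\boldsymbol\lambda)\Big).$$
The projections onto the $M(\boldsymbol\lambda)$ define the weight spaces of an $S(\mathbf k,r)$-module. Write $\boldsymbol\mu<\boldsymbol\lambda$ if $|\mu^t|<|\lambda^t|$ at the first $t$ with $\mu^t\neq\lambda^t$.

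The modules $D_1^\lambda$ are the trivial modules, and the $D_{l-1}^\lambda$ are the sign modules. Hence $S((1^m,(l-1)^n),r)$ is the $q$-Schur superalgebra $S(m|n,r)$. Our $q$ is the $q^2$ of [DLZ].

### Previous results

For $q=1$ in odd characteristic, the simple $S(m|n,r)$-modules were classified by Donkin [Do] when $m,n\ge r$, and by Brundan and Kujawa [BK] in general. After work of Du, Gu and Wang [DGW], the quantum case was settled by Du, Lin and Zhou [DLZ, §§6–7]. The highest weights are the dominant $\lambda\in\mathbb N^{m+n}$ with
$$\lambda_m\ge j_l(\lambda_{m+1},\dots,\lambda_{m+n}),\tag{1}$$
where $j_l$ is the function in Xu's algorithm for the Mullineux map.

For $q=1$, the other types come from $\mathrm{Ver}_p$. Venkatesh [Ve] and Utiralova [Ut] studied highest weights and odd reflections for $GL(X)$ in that category. Coulembier [Co] reduced the classification of simple *polynomial* representations to the decomposition of $X^{\otimes r}$ as an $\mathfrak S_r$-module, and treated simple $X$. Coulembier and Hu [CH] name $\mathrm{Ver}_4^+$ and $\mathrm{Ver}_p$ for $p\ge5$ as the first cases beyond super vector spaces, and solve the former. To my knowledge, no classification for general $\mathbf k$ was known, even for $q=1$.

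### New results

Put $\kappa_t=k_1+\dots+k_t$. To a weight $\boldsymbol\lambda$ attach the functions
$$n_t(x)=\sum_{a=1}^{k_t}\Big\lfloor\frac{\lambda^t_a-a-\kappa_{t-1}-x}{l}\Big\rfloor\qquad(x\in\mathbb Z).$$
Fix $i$, and let $j=i^+$ be the least index greater than $i$ with $k_j=k_i$. If there is none, put $j=N+1$ and, for this $i$, append an empty row of type $k_i$.

A *path* is an integer sequence $x=(x_i,\dots,x_{j-1})$ with $(k_t-k_i)(x_t-x_{t-1})\ge0$ for $i<t<j$. Define the *gap* $g_i$ by
$$V(x)=\sum_{t=i}^{j-1}\big(n_t(x_t)-n_{t+1}(x_t)\big),\qquad g_i(\boldsymbol\lambda)=\max_{\text{paths }x}V(x)-\sum_{t=i+1}^{j}\min(k_i,k_t).$$
Since $n_t(x+l)=n_t(x)-k_t$, it suffices to consider paths with $0\le x_i<l$ and $|x_t-x_{t-1}|<l$. Call $\boldsymbol\lambda$ *admissible* if $g_i(\boldsymbol\lambda)\ge0$ for all $i$.

**Theorem A.** *Every simple $S(\mathbf k,r)$-module has a greatest weight, whose weight space is one-dimensional. This gives a bijection between the simple modules and the admissible weights of size $r$.*

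Equivalently, the indecomposable summands of the modules $M(\boldsymbol\mu)$ are labelled $Y(\boldsymbol\lambda)$, with $\boldsymbol\lambda$ admissible. The module $Y(\boldsymbol\lambda)$ occurs once in $M(\boldsymbol\lambda)$, and it occurs in $M(\boldsymbol\mu)$ only if $\boldsymbol\mu\le\boldsymbol\lambda$.

For $\lambda\in C_k$ put
$$\lambda+\delta=(\lambda_k+l-k+1,\ \lambda_1+1,\dots,\lambda_{k-1}+1),$$
and write $d\delta$ for $\emptyset+d\delta$. Define $\boldsymbol\lambda+\mathbf a\delta$ row by row. Call $\mathbf a\in\mathbb Z^N$ *dominant* if $a_i\ge a_{i^+}$ for all $i$, where $a_{N+1}=0$.

**Theorem B.**

1. *Every admissible weight is uniquely $\boldsymbol\lambda^0+\mathbf a\delta$ with all $g_i(\boldsymbol\lambda^0)=0$ and $\mathbf a$ dominant. All such sums are admissible.*
2. *$Y(\boldsymbol\lambda)$ is projective if and only if all $g_i(\boldsymbol\lambda)=0$. Over all degrees together, there are exactly $\prod_t\binom l{k_t}$ such weights.*
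3. *As $\mathbf k$ varies, the total number of non-isomorphic summands of degree $r$ is the coefficient of $\xi^r$ in*
$$\prod_{a\ge1}(1-\xi^a)^{-1}(1-\xi^{al})^{-(l-2)}.$$

**Theorem C.** *Exchange two adjacent types $k_t\ne k_{t+1}$, and put*
$$m(x)=\max\{n_t(y)-n_{t+1}(y):(k_{t+1}-k_t)(x-y)\ge0\}-\min(k_t,k_{t+1}).$$
*The label of $Y(\boldsymbol\lambda)$ for the new order has functions $n_t-m$ and $n_{t+1}+m$ in rows $t$ and $t+1$. Its other rows are unchanged.*

Theorem C extends the odd reflections of [BK, DLZ, Ut] to all types and all $q$.

**Corollary D.** *Let $l\ge3$ and let all $k_t\in\{1,l-1\}$, in any order. Identify each row with its size $\lambda_t$, and put $\lambda_{N+1}=0$. Given $i$, set $j=i^+$ and $c_j=\lambda_j$. For $t=j-1,\dots,i+1$, set $c_t=c_{t+1}$ if $l\mid c_{t+1}+\lambda_t$, and $c_t=c_{t+1}+1$ otherwise. Then*
$$g_i=\lfloor(\lambda_i-c_{i+1})/l\rfloor.$$

For $\mathbf k=(1^m,(l-1)^n)$ and $i=m$, this recursion is the definition of $j_l$, so $g_m\ge0$ is exactly (1). The other inequalities say that $\lambda$ is dominant. Thus Theorem A contains the classifications of [BK] and [DLZ] for $l\ge3$. For $l=2$ the trivial and sign modules coincide, and we make no claim about the super hyperalgebra.

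**Corollary E.** *Let $\mathbb F$ be algebraically closed of characteristic $p$, and let $\mathsf L_1,\dots,\mathsf L_{p-1}$ be the simple objects of $\mathrm{Ver}_p$. The simple polynomial representations of $GL(\mathsf L_{k_1}\oplus\dots\oplus\mathsf L_{k_N})$ are classified by the admissible weights for $l=p$. The simple polynomial functors on $\mathrm{Ver}_p$ are counted by Theorem B(3).*

As in [CH], representations are taken compatible with the fundamental group of $\mathrm{Ver}_p$.

The proof builds a highest weight theory from the Markov trace (§3), identifies its crystal (§4), finds the sources of that crystal (§5), and shows that the gaps are crystal invariants (§6). Several ideas are borrowed. Lemma 1 is a commuting-square argument from subfactor theory. The crystal is a version of the Kyoto path model [KMN]; compare [Ku, Va]. The gaps and the formula in Theorem C are modelled on the energy function and combinatorial $R$-matrix of [NY].

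## 2. Preliminaries

### 2.1. Rows as functions

Let $\hat C_k\supset C_k$ be defined by the same inequalities, with negative entries allowed. Put
$$n_\lambda(x)=\sum_{a=1}^k\lfloor(\lambda_a-a-x)/l\rfloor,\qquad \nu_k=n_\emptyset,$$
so that $n_t(x)=n_{\lambda^t}(x+\kappa_{t-1})$. The numbers $\lambda_a-a$ are distinct modulo $l$. The difference $n_\lambda(x)-n_\lambda(x+1)$ is $1$ if $x$ is congruent to one of them, and $0$ otherwise.

For $\rho\in\mathbb Z/l$ put $\sigma_\rho(\lambda)=n_\lambda(\rho-1)-2n_\lambda(\rho)+n_\lambda(\rho+1)$. The residue of a box is its content modulo $l$. The following facts follow directly from the definitions.

* **(R1)** The map $\lambda\mapsto n_\lambda$ is a bijection from $\hat C_k$ onto the functions $n:\mathbb Z\to\mathbb Z$ with $n(x)-n(x+1)\in\{0,1\}$ and $n(x+l)=n(x)-k$. Also $n_{\lambda+\delta}=n_\lambda+1$. So $\mathbb Z\delta$ acts freely on $\hat C_k$, with $\binom lk$ orbits.
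* **(R2)** A box of residue $\rho$ can be added within $\hat C_k$ exactly when $\sigma_\rho(\lambda)=1$, and removed exactly when $\sigma_\rho(\lambda)=-1$. Adding it raises $n_\lambda$ by $1$ on the class $\rho$.
* **(R3)** $\sigma_\rho(d\delta)=\mathbf 1_{\rho=0}-\mathbf 1_{\rho=-k}$. If $\lambda\notin\mathbb Z\delta$, then $\sigma_\rho(\lambda)=-1$ for some $\rho\ne-k$.
* **(R4)** $\lambda\in C_k$ if and only if $n_\lambda(-k)\ge0$. In that case $n_\lambda\ge\nu_k$.

### 2.2. Hecke algebras

We write $H_{a,b}$, $H_{a,b,c}$ for parabolic subalgebras, and $\square$ for the simple $H_1$-module. We use the Mackey formula and the isomorphism $M\circ M'\cong M'\circ M$. Induction is also right adjoint to restriction, with counit the projection $\operatorname{Ind}M\to M$. If a map $\phi$ is linear over a parabolic subalgebra, its relative trace $\sum_dq^{-\ell(d)}T_d\phi T_{d^{-1}}$ is linear over a larger one; here $d$ runs over the shortest left coset representatives. See [DJ, Jo].

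The Jucys–Murphy elements are $J_1=0$ and $J_{a+1}=q^{-1}(T_aJ_aT_a+T_a)$. The sum $z_r=J_1+\dots+J_r$ is central.

We use two results of Wenzl [We, §2 and Theorem 3.6].

* **(W1)** $D_k^\lambda$ has a basis indexed by the chains from $\emptyset$ to $\lambda$ in $C_k$ that add one box at a time. If the $a$-th box has content $c_a$, then $J_a$ acts by $[c_a]$. With $d=c_{a+1}-c_a$,
$$T_av=\frac{q^d}{[d]}\,v+\frac{[d+1]}{[d]}\,v'.$$
Here $v'$ is the chain with boxes $a$ and $a+1$ exchanged, or $0$ if that is not a chain in $C_k$. For fixed $k$, these modules are absolutely simple and pairwise non-isomorphic.
* **(W2)** Let $\chi^\lambda$ be the character of $D_k^\lambda$. The traces
$$\operatorname{tr}=[k]^{-r}\sum_{\lambda\in C_k,\ |\lambda|=r}s_\lambda(1,q,\dots,q^{k-1})\,\chi^\lambda$$
are compatible with $H_r\subset H_{r+1}$. They satisfy $\operatorname{tr}(hT_r)=\eta\operatorname{tr}(h)$ for $h\in H_r$, where $\eta=q^k/[k]$.

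Wenzl works over $\mathbb C$ with $q=\zeta=e^{2\pi i/l}$. These formulas are defined over $\mathbb Z[\zeta][1/[l-1]!]$, because $0<|d|<l$. That ring maps to $\mathbb F$ by $\zeta\mapsto q$. Simplicity and non-isomorphism survive specialisation, because residues separate the chains and the off-diagonal coefficients of allowed exchanges are units. The coefficients in (W2) are also units, by Weyl's product formula. So (W1) and (W2) hold over $\mathbb F$.

A *module of type $k$* is a direct sum of modules $D_k^\lambda$. In degree $r$, this means a module over the quotient $Q_r=\prod_{|\lambda|=r}\operatorname{End}D_k^\lambda$ of $H_r$. The trace is nondegenerate on $Q_r$, and $Q_r\subset Q_{r+1}$. The subalgebra on any $b$ consecutive strands is conjugate to $H_b$. Hence a module of type $k$ restricts to any parabolic subalgebra as a direct sum of outer tensor products of simple modules of type $k$.

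**Lemma 1.** *Let $s=a+b$, $t=b+c$ and $n=a+b+c$. Let $x\in\mathfrak S_n$ fix $[1,b]$ and map $[b+1,s]$ and $[s+1,n]$ increasingly onto $[t+1,n]$ and $[b+1,t]$. Then the map $Q_t\otimes_{Q_b}Q_s\to Q_n$, $u\otimes v\mapsto uT_xv$, is injective.*

*Proof.* Let $Q'$ and $Q''$ be the subalgebras of $Q_n$ on the strands $[a+1,n]$ and $[a+1,s]$. Let $y\in\mathfrak S_s$ map $[1,a]$ and $[a+1,s]$ increasingly onto $[b+1,s]$ and $[1,b]$. Then $T_{xy}=T_xT_y$ and $uT_xv=T_{xy}u'T_y^{-1}v$, where $u'\in Q'$ is $u$ shifted by $a$ strands. So it suffices to prove that multiplication $Q'\otimes_{Q''}Q_s\to Q_n$ is injective.

Let $\mathsf E:Q_n\to Q_s$ be the orthogonal projection for the trace form. It is a $Q_s$-bimodule map. It is the composite of the projections $Q_{m+1}\to Q_m$, which fix $Q_m$ and send $hT_mh'$ to $\eta hh'$. Hence $\mathsf E(Q')\subset Q''$.

By nondegeneracy, $w\mapsto\mathsf E(w\,\cdot)$ embeds $Q'$ in $\operatorname{Hom}_{Q''}(Q',Q'')$. It is onto by dimension. Since $Q''$ is semisimple, there are $\alpha_e,\beta_e\in Q'$ with $u=\sum_e\alpha_e\mathsf E(\beta_eu)$ for all $u\in Q'$. Then $w\mapsto\sum_e\alpha_e\otimes\mathsf E(\beta_ew)$ is a left inverse to multiplication. ∎

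### 2.3. Categorical actions

Let $\mathrm{res}_\rho$ and $\mathrm{ind}_\rho$ be the generalised $[\rho]$-eigenspaces of the last Jucys–Murphy element on restriction and induction. For each $\rho$, they form an $\mathfrak{sl}_2$-categorification on $\bigoplus_rH_r\text{-mod}$ [CR, §7].

An indecomposable module has a well-defined *content* $\beta$, where $\beta_\rho$ counts the occurrences of $[\rho]$ in any joint eigenvalue of $(J_1,\dots,J_r)$. Its $\mathfrak{sl}_2$-weight is
$$\mathrm{wt}_\rho=\mathbf 1_{\rho=0}+\beta_{\rho-1}-2\beta_\rho+\beta_{\rho+1}.$$

Let $L$ be a simple object in an $\mathfrak{sl}_2$-categorification with functors $E,F$. Let $\varepsilon(L)$ and $\varphi(L)$ be the largest exponents with $E^\varepsilon L\ne0$ and $F^\varphi L\ne0$. We use the following standard consequence of [CR, §5, in particular Proposition 5.20].

* **(CR)** $\varphi(L)-\varepsilon(L)=\mathrm{wt}(L)$. If $EL\ne0$, then its head and socle are isomorphic to one simple object $\tilde eL$, with $[EL:\tilde eL]=\varepsilon(L)$ and $\varepsilon(\tilde eL)=\varepsilon(L)-1$. The same holds for $F,\tilde f,\varphi$. The operators $\tilde e$ and $\tilde f$ are mutually inverse where defined.

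**Lemma 2.** *Let $\lambda\in C_k$ and $s=|\lambda|$.*

1. *Right multiplication by $J_{s+1}-[-k]$ is an endomorphism $\gamma$ of $D_k^\lambda\circ\square$ whose image has type $k$.*
2. *If $\lambda\notin\mathbb N\delta$, then $D_k^\lambda$ is a summand of some $D_k^\mu\circ\square$.*
3. *The $H_l$-modules $U_k=D_k^\delta$, for $1\le k<l$, are non-projective and pairwise non-isomorphic.*
4. *$\operatorname{Hom}_{H_{al}}(D_k^{a\delta},D_k^{(a+b)\delta})\cong D_k^{b\delta}$ as $H_{bl}$-modules.*

*Proof.* Put $D=D_k^\lambda$. By (R2) and (R3), $\varphi_\rho(D)=\varepsilon_\rho(D)+\sigma_\rho(\lambda)+\mathbf 1_{\rho=-k}$. By (W1), $\varepsilon_\rho(D)\le1$, with equality only if $\sigma_\rho(\lambda)=-1$.

If $\sigma_\rho(\lambda)\le0$, then $\mathrm{ind}_\rho D$ is zero, or it is simple and $\rho=-k$. In both cases $\gamma$ vanishes on it.

If $\sigma_\rho(\lambda)=1$, let $\lambda'$ be obtained by adding the $\rho$-box. By adjunction, $\mathrm{ind}_\rho D$ has head $D_k^{\lambda'}$. For $\rho\ne-k$ it equals $D_k^{\lambda'}$. For $\rho=-k$, its head and socle are its only two factors $D_k^{\lambda'}$, so the nilpotent endomorphism $\gamma$ maps it into its socle. This proves (1). Together with (R3) and (R4), it also proves (2).

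Taking $\lambda'=\delta$ exhibits $U_k$ as the head of an indecomposable module that is not simple. So $U_k$ is not projective. The element $J_l$ acts on $U_k$ by $[-k]$, which completes (3).

The space in (4) has a basis of chains from $a\delta$ to $(a+b)\delta$. Translation by $-a\delta$ preserves residues, and hence the formulas in (W1). ∎

## 3. Highest weights

A *product* is a module $M(\boldsymbol\lambda)$, for any sequence of types. By Mackey, a product restricts to a direct sum of outer tensor products of products with the same sequence of types.

Let $\mathcal B$ be the category of summands of finite direct sums of products. Fix $k$. Let $\mathcal I_s$ be the ideal of maps that factor through a direct sum of modules $D_k^\nu\circ Z$ with $|\nu|>s$ and $Z\in\mathcal B$.

**Lemma 3.** *Let $A,B$ have type $k$ and degrees $s\ge t$. Let $M,R$ be products of degrees $r-s$ and $r-t$. Let $f:A\circ M\to B\circ R$ be a homomorphism.*

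1. *If $s=t$, then modulo $\mathcal I_s$ the map $f$ is induced from a map $A\boxtimes M\to B\boxtimes R$.*
2. *In general, modulo $\mathcal I_s$ it is a sum of maps factoring through modules $A\circ R'$, where $R'$ is a product with the same sequence of types as $R$.*

*Proof.* For an $s$-subset $I\subset[1,r]$, let $w_I$ be the shortest permutation taking $[1,s]$ to $I$, and put $V_I=T_{w_I}(A\boxtimes M)$. Then $W=A\circ M$ is the direct sum of the $V_I$. Its Mackey components over $H_{t,r-t}$ are
$$W_c=\bigoplus_{|[1,t]\setminus I|=c}V_I.$$
The component $W_c$ is generated by $V_{I_c}$, where $I_c=[1,t-c]\cup[t+1,s+c]$.

By adjunction, $f$ corresponds to an $H_{t,r-t}$-map $\bar f:W\to B\boxtimes R$. Let $c$ be maximal with $\bar f(W_c)\ne0$, and suppose $c>0$. We will lower $c$ by subtracting an element of $\mathcal I_s$.

Put $b=t-c$, $a=s-b$ and $n=s+c$. Then $w_{I_c}$ is the permutation $x$ of Lemma 1. The space $P=\bigoplus_{I\subset[1,n]}V_I$ is an $H_{n,r-n}$-summand of $W$, with complement the sum of the other $V_I$. Put $P_c=P\cap W_c$ and $\bar P=Q_n\otimes_{H_n}P$.

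*Claim: the map $Q_t\otimes_{H_t}P_c\to\bar P$ is a split injection of $H_{t,a,r-n}$-modules.*

Restrict $M$ to $H_{c,r-n}$ and write it as $\bigoplus M'\boxtimes Z$. The map in the claim is then a direct sum of maps $\iota\boxtimes1_Z$, where
$$\iota:Q_t\otimes_{H_{b,c}}T_x(A\boxtimes M')\longrightarrow Q_n\otimes_{H_{s,c}}(A\boxtimes M').$$
Neither side changes if $M'$ is replaced by $Q_c\otimes_{H_c}M'$. By additivity, injectivity may therefore be checked for $A=Q_s$ and $M'=Q_c$. That case is Lemma 1. The target of $\iota$ is semisimple over $H_{t,a}$, so $\iota$ splits. This proves the claim.

Let $p:W\to P\to\bar P$ be the projection. Since $B$ has type $k$, the claim gives an $H_{t,a,r-n}$-map $\phi:\bar P\to B\boxtimes R$ with $\phi p=\bar f$ on $P_c$. Let
$$\bar g=\sum_dq^{-\ell(d)}T_d\,\phi p\,T_{d^{-1}}$$
be the relative trace from $H_{t,a,r-n}$ to $H_{t,r-t}$. By adjunction, $p$ factors through an $H_r$-map $W\to\operatorname{Ind}\bar P$. Hence so do $\bar g$ and the corresponding map $g:W\to B\circ R$. As $n>s$, we have $g\in\mathcal I_s$.

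For $c'>c$, the map $p$ kills $W_{c'}$, and therefore so does $\bar g$. For $d\ne1$, write $d^{-1}=d'u$, where $d'\ne1$ is a shortest left coset representative and $u$ permutes $[t+1,n]$ and $[n+1,r]$ separately. Then $T_{d^{-1}}V_{I_c}=V_{d'I_c}$. This space is killed by $p$, since $d'I_c\not\subset[1,n]$. Thus $\bar g=\bar f$ on $V_{I_c}$, and hence on $W_c$. Replacing $f$ by $f-g$ lowers $c$.

We may now assume that $\bar f$ vanishes on every $W_c$ with $c>0$. If $s=t$, then $W_0=A\boxtimes M$, which gives (1).

In general, $W_0$ is induced from the $H_{t,s-t,r-s}$-module $A\boxtimes M$. So such maps $f$ correspond, naturally in $M$, to $H_{t,s-t,r-s}$-maps $\theta:A\boxtimes M\to B\boxtimes R$. Write the restriction of $R$ to $H_{s-t,r-s}$ as $\bigoplus R''\boxtimes R'$. Then $\theta$ is a sum of maps factoring through maps $1_A\boxtimes h$ with $h:M\to R'$. Naturality gives (2). ∎

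Let $\mathcal C=\bigoplus_r\mathcal C_r$, where $\mathcal C_r$ consists of the contravariant linear functors from the degree $r$ part of $\mathcal B$ to finite-dimensional vector spaces. There are finitely many products in each degree up to isomorphism, so $\mathcal C_r$ is the module category of a finite-dimensional algebra. Its simple objects are the heads $L_Y$ of $\operatorname{Hom}(-,Y)$, for $Y\in\mathcal B$ indecomposable. We have $L_Y(M)\ne0$ exactly when $Y$ is a summand of $M$.

For $\lambda\in C_k$, define an exact functor on $\mathcal C$ by $(\pi_\lambda L)(M)=L(D_k^\lambda\circ M)$.

**Proposition 4.** *Let $L\in\mathcal C$ be simple.*

1. *There is a unique $\lambda\in C_k$ of largest size with $\pi_\lambda L\ne0$. The functor $L'=\pi_\lambda L$ is simple.*
2. *The pair $\operatorname{top}_k(L)=(\lambda,L')$ determines $L$.*
3. *If $L$ is nonzero on a product of types $(k,k_2,\dots,k_N)$, then $L'$ is nonzero on a product of types $(k_2,\dots,k_N)$.*

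*Proof.* Choose $\lambda$ of largest size $s$. Then $L$ kills $\mathcal I_s$. Let $M,R$ be products, let $0\ne v\in L(D_k^\mu\circ R)$, and let $0\ne w\in L(D_k^\lambda\circ M)$. By simplicity, $w=L(f)v$ for some $f:D_k^\lambda\circ M\to D_k^\mu\circ R$.

If $|\mu|=s$, Lemma 3(1) shows that $\mu=\lambda$ and that we may take $f=1\circ h$. This proves (1). For general $\mu$, Lemma 3(2) proves (3).

For (2), choose a product $M$ with $L'(M)\ne0$. By Lemma 3(1), $\operatorname{End}(M)$ surjects onto $\operatorname{End}(D_k^\lambda\circ M)/\mathcal I_s$. So the pair $(\lambda,L')$ determines the nonzero $\operatorname{End}(D_k^\lambda\circ M)$-module $L(D_k^\lambda\circ M)$. This determines the simple functor $L$. ∎

**From now on, extend $\mathbf k$ to an infinite sequence containing every type infinitely often.** Weights have finitely many nonempty rows.

Apply $\operatorname{top}_{k_1}$ to a simple $L$, then $\operatorname{top}_{k_2}$ to $L'$, and so on. A simple functor of positive degree has a nonempty top row for some type, so this process reaches degree $0$. It yields a weight $\operatorname{hw}(L)$ that determines $L$ and satisfies
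$$\dim L(M(\operatorname{hw}L))=1,\qquad L(M(\boldsymbol\mu))\ne0\ \Rightarrow\ \boldsymbol\mu\le\operatorname{hw}L.\tag{2}$$
In particular $\operatorname{End}L=\mathbb F$, and $\dim L_Y(M)$ is the multiplicity of $Y$ as a summand of $M$.

Let $\mathcal W$ be the set of all highest weights. By Proposition 4(3), $Y$ is a summand of a product of types $(k_1,\dots,k_N)$ exactly when $\operatorname{hw}(L_Y)$ is supported in the first $N$ rows. It remains to determine $\mathcal W$.

## 4. The crystal

**Lemma 5.** *Let $\lambda\in C_k$ have size $s$, and let $M\in\mathcal B$ have degree $m$. As endomorphisms of $D_k^\lambda\circ M$,*
$$z_{s+m}\equiv z_s\circ1+m[-k]+q^{-k}(1\circ z_m)\pmod{\mathcal I_s}.$$

*Proof.* Let $J'_a$ and $z'_m$ be the elements of the second factor of $H_{s,m}$. Put $u_a=T_{s+a-1}\cdots T_{s+1}$, and let $u_a^*$ be the reversed product. Induction on $a$ gives
$$J_{s+a}=J'_a+q^{1-a}u_aJ_{s+1}u_a^*,\qquad q^{1-a}u_au_a^*=1+(q-1)J'_a.$$
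Therefore $z_{s+m}=z_s+m[-k]+q^{-k}z'_m+\Omega$, where
$$\Omega=\sum_{a=1}^mq^{1-a}u_a(J_{s+1}-[-k])u_a^*.$$
Let $M'$ be the restriction of $M$ to its last $m-1$ strands. The endomorphism $1\otimes v\mapsto\Omega\otimes v$ is the composite
$$D_k^\lambda\circ M\to D_k^\lambda\circ\square\circ M'\xrightarrow{\ \gamma\circ1\ }D_k^\lambda\circ\square\circ M'\to D_k^\lambda\circ M,$$
whose outer maps come from the two adjunctions. It lies in $\mathcal I_s$ by Lemma 2(1). ∎

The category $\mathcal B$ is closed under $\mathrm{res}_\rho$ and $\mathrm{ind}_\rho$. Define
$$(E_\rho L)(M)=L(\mathrm{ind}_\rho M),\qquad(F_\rho L)(M)=L(\mathrm{res}_\rho M).$$
These functors are exact and biadjoint. On the projective objects $\operatorname{Hom}(-,Y)$ they act as $\mathrm{res}_\rho$ and $\mathrm{ind}_\rho$, respectively. They therefore inherit the affine Hecke algebra actions and the commutation isomorphisms [CR, Theorem 5.27]. So they form an $\mathfrak{sl}_2$-categorification on $\mathcal C$, and (CR) applies. Put $E=\bigoplus_\rho E_\rho$ and $F=\bigoplus_\rho F_\rho$.

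**Proposition 6.** *Let $\operatorname{top}_k(L)=(\lambda,L')$ and $\rho'=\rho+k$. Then*
$$\mathrm{wt}_\rho(L)=\sigma_\rho(\lambda)+\mathrm{wt}_{\rho'}(L').\tag{3}$$

1. *If $\sigma_\rho(\lambda)=-1$ and $\varphi_{\rho'}(L')=0$, then $\varepsilon_\rho(L)=\varepsilon_{\rho'}(L')+1$ and $\operatorname{top}_k(\tilde e_\rho L)=(\mu,L')$, where $\mu$ is $\lambda$ with its $\rho$-box removed.*
2. *Otherwise $\varepsilon_\rho(L)=\varepsilon_{\rho'}(L')$. If this number is positive, then $\operatorname{top}_k(\tilde e_\rho L)=(\lambda,\tilde e_{\rho'}L')$.*

*Proof.* Let $L$ have degree $r$, and let $s=|\lambda|$. Write $z(\cdot)$ for the scalar by which the sum of the Jucys–Murphy elements acts on a simple object. Lemma 5 gives
$$z(L)=z(D_k^\lambda)+(r-s)[-k]+q^{-k}z(L').\tag{4}$$

*Step 1.* Since $\pi_\mu E=E\pi_\mu$, every composition factor $K$ of $E_\rho L$ has top $(\mu,K')$ with $\mu=\lambda$ or $|\mu|<s$. We have $z(K)=z(L)-[\rho]$. If $\mu=\lambda$, then (4) gives $z(K')=z(L')-[\rho']$. The $l$ scalars $[\rho']$ are distinct, so
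$$\pi_\lambda E_\rho L\cong E_{\rho'}L'.$$
By induction on the degree, it follows that
$$\varepsilon_\rho(L)\ge\varepsilon_{\rho'}(L').\tag{5}$$

*Step 2.* Suppose $K=\tilde e_\rho L\ne0$, with top $(\mu,K')$. There are two cases.

(a) Suppose $\mu=\lambda$. Then $K'$ is a quotient of $E_{\rho'}L'$, so $K'=\tilde e_{\rho'}L'$. By Proposition 4(2),
$$\varepsilon_\rho(L)=[E_\rho L:K]=[E_{\rho'}L':K']=\varepsilon_{\rho'}(L').$$

(b) Suppose $|\mu|<s$. Then $\pi_\lambda K=0$, so Mackey gives $\pi_\lambda FK\cong\bigoplus_\nu\pi_\nu K$, summed over the $\nu\in C_k$ obtained by removing a box from $\lambda$. This functor is nonzero, because $L$ is a quotient of $FK$. Hence $\mu$ is one of these $\nu$, and $\pi_\lambda FK=K'$ is simple. It follows that $K'=L'$ and $\varphi_\rho(K)=[F_\rho K:L]=1$. Thus $\varphi_\rho(L)=0$. By (4), the removed box has residue $\rho$.

*Step 3.* We prove (3), for all residues at once, by induction on $r$. If $EL\ne0$, it follows from (3) for the functor $K$ of Step 2, in either case.

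Suppose $EL=0$. Then $EL'=0$, and $\lambda\in\mathbb N\delta$ by Lemma 2(2). The integers $\mathrm{wt}_\rho(L)=\varphi_\rho(L)$ are nonnegative. They sum to $1$, and $\sum_\rho\rho\,\mathrm{wt}_\rho(L)\equiv0\pmod l$. So $\mathrm{wt}_\rho(L)=\mathbf 1_{\rho=0}$, and likewise for $L'$. Now (3) follows from (R3).

*Step 4.* Rewrite (3) as
$$\varphi_\rho(L)-\varphi_{\rho'}(L')=\sigma_\rho(\lambda)+\varepsilon_\rho(L)-\varepsilon_{\rho'}(L').$$
Under the hypothesis of (1), this gives $\varepsilon_\rho(L)>\varepsilon_{\rho'}(L')$, so case (b) occurs.

Conversely, in case (b) we have $\sigma_\rho(\lambda)=-1$ and $\varphi_\rho(L)=0$. Applying (5) to $K$ gives $\varepsilon_\rho(L)\ge\varepsilon_{\rho'}(L')+1$. The displayed identity forces equality, and forces $\varphi_{\rho'}(L')=0$. This proves (1).

If the hypothesis of (1) fails, then either case (a) occurs or $\varepsilon_\rho(L)=0$. With (5), this proves (2). ∎

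Let $\hat C$ be the set of tuples in $\prod_t\hat C_{k_t}$ with finitely many nonempty rows. Given $\rho$, assign to row $t$ the sign
$$\sigma_t=n_t(\rho-1)-2n_t(\rho)+n_t(\rho+1).$$
Read the nonzero signs in order, and match $-$ with $+$ as opening and closing brackets. By (R3), a tail of multiples of $\delta$ starting in row $u+1$ reduces to a single $+$ if $\rho\equiv-\kappa_u$, and to the empty word otherwise. So the unmatched signs form a finite word $+\cdots+-\cdots-$.

Let $\tilde e_\rho$ remove the $\rho$-box at the leftmost unmatched $-$. Let $\tilde f_\rho$ add the $\rho$-box at the rightmost unmatched $+$. Iterating Proposition 6 shows that $\operatorname{hw}$ preserves $\varepsilon_\rho$ and $\varphi_\rho$ and commutes with $\tilde e_\rho$. It therefore also commutes with $\tilde f_\rho$. We obtain:

**Corollary 7.** *$\mathcal W$ is a union of connected components of the crystal $\hat C$.*

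## 5. Sources

A *source* is an element of $\hat C$ killed by every $\tilde e_\rho$. The sources are exactly the tuples $\mathbf a\delta$. Indeed, suppose that $u$ is the last row not in $\mathbb Z\delta$. By (R3), it has sign $-$ for some $\rho\not\equiv-\kappa_u$, and this sign is unmatched.

**Proposition 8.** *$\mathbf a\delta\in\mathcal W$ if and only if $a_i\ge a_{i^+}$ for all $i$.*

*Proof.* Exchanging rows $i$ and $i^+$ does not change $M(\mathbf a\delta)$ up to isomorphism. So the condition is necessary by (2).

For sufficiency, let $\mathcal N$ be the class of summands of modules $Z\circ\square$ with $Z\in\mathcal B$. By Lemma 2(2), $M(\boldsymbol\lambda)\in\mathcal N$ unless $\boldsymbol\lambda=\mathbf b\delta$ for some $\mathbf b$. Consider integer-valued functions $\phi$ on the modules of $\mathcal B$ of one degree that are additive on direct sums and vanish on $\mathcal N$. Put
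$$\operatorname{ch}\phi=\sum_{\mathbf b}\phi(M(\mathbf b\delta))\,\xi_1^{b_1}\xi_2^{b_2}\cdots.$$

*These characters are closed under multiplication.* By (2), the indecomposables of $\mathcal B$ are absolutely indecomposable. So the restriction of $M\in\mathcal B$ to $H_{s,t}$ is uniquely a sum $\bigoplus Y\boxtimes Y'$ with $Y,Y'\in\mathcal B$ indecomposable. Define $(\phi*\psi)(M)=\sum\phi(Y)\psi(Y')$. By Mackey, $\phi*\psi$ vanishes on $\mathcal N$. By Mackey and Lemma 2(4), $\operatorname{ch}(\phi*\psi)=\operatorname{ch}\phi\cdot\operatorname{ch}\psi$.

*The complete symmetric function $h_d(\xi_t:k_t=k)$ is such a character.* For $d>0$, let $\phi(M)$ be the dimension of $\operatorname{Hom}(D_k^{d\delta},M)$ modulo the maps factoring through $\mathcal N$. For $\sum b_t=d$, adjunction gives
$$\operatorname{Hom}(D_k^{d\delta},M(\mathbf b\delta))=\operatorname{Hom}\big(\operatorname{Res}D_k^{d\delta},\boxtimes_tD_{k_t}^{b_t\delta}\big).$$

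If this space is nonzero and $b_t>0$, then $U_{k_t}$ has type $k$. Every simple $H_l$-module of type $k$ other than $U_k$ is projective, by Lemma 2(2) and the semisimplicity of $H_{l-1}$. So Lemma 2(3) forces $k_t=k$.

If $k_t=k$ whenever $b_t>0$, the space is one-dimensional by Lemma 2(4). Suppose that a nonzero element factored through $Z\circ\square$. Restricting to $H_l^{\otimes d}$, we would find $U_k^{\boxtimes d}$ as a summand of $Z\circ\square$. But each Mackey component of this restriction is induced from a subalgebra in which one factor $H_l$ is replaced by $H_{l-1}$. Each component is therefore projective over one factor $H_l$. This contradicts Lemma 2(3). So $\operatorname{ch}\phi=h_d(\xi_t:k_t=k)$.

Now let $a_i\ge a_{i^+}$ for all $i$. By the last two points, some $\phi$ has as its character the product, over all types, of the monomial symmetric functions determined by $\mathbf a$. Then $\mathbf a\delta$ is the greatest weight $\boldsymbol\mu$ with $\phi(M(\boldsymbol\mu))\ne0$.

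Write $\phi=\sum_Lc_L\dim L(-)$, where $c_{L_Y}=\phi(Y)$. By (2), some $L$ has $c_L\ne0$ and $\operatorname{hw}L\ge\mathbf a\delta$. Choose one with $\operatorname{hw}L$ maximal. Then $\phi(M(\operatorname{hw}L))=c_L\ne0$, so $\operatorname{hw}L=\mathbf a\delta$. ∎

## 6. The gaps

The definition of $g_i$ makes sense on $\hat C$. By (R1),
$$g_i(\boldsymbol\lambda+\mathbf a\delta)=g_i(\boldsymbol\lambda)+a_i-a_{i^+}.\tag{6}$$

**Lemma 9.** *Let $k'\ne k$, $\lambda\in\hat C_{k'}$ and $(k'-k)(y-x)\ge0$. Then*
$$n_\lambda(y)-n_\lambda(x)+\nu_k(x)-\nu_k(y+k')\le\min(k,k').$$
*If $\lambda=\emptyset$, then for every $x$ equality holds for some such $y$.*

*Proof.* Increasing $e=|y-x|$ by $l$ lowers the left side by $|k'-k|$. So assume $e<l$.

If $k'>k$, put $e'=\max(0,e+k'-l)$. Then $n_\lambda(x)-n_\lambda(y)\ge e'$ and $\nu_k(x)-\nu_k(y+k')\le k+e'$.

If $k'<k$, then $n_\lambda(y)-n_\lambda(x)\le\min(e,k')$ and $\nu_k(x)-\nu_k(y+k')\le\max(0,k'-e)$. In both cases the inequality follows.

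For $\lambda=\emptyset$, take the nearest allowed $y$ that is congruent to an integer between $-k$ and $-k'$ inclusive. Then $\nu_{k'}-\nu_k$ is constant between $x$ and $y$, and $\nu_k(y)-\nu_k(y+k')=\min(k,k')$. ∎

**Lemma 10.**

1. *The empty weight has all gaps zero.*
2. *If $\boldsymbol\lambda\in\hat C$ has all gaps nonnegative, then $\lambda^t\in C_{k_t}$ for every $t$.*
3. *If $\boldsymbol\lambda$ is supported in the first $N$ rows, then $g_i=0$ for $i>N$, and for $i\le N$ the gap $g_i$ agrees with the one defined from $(k_1,\dots,k_N)$.*

*Proof.* Let $k=k_i$ and $j=i^+$. Write
$$V(x)=n_i(x_i)+\sum_{i<t<j}\big(n_t(x_t)-n_t(x_{t-1})\big)-n_j(x_{j-1}).$$
Lemma 9 gives
$$n_t(x_t)-n_t(x_{t-1})-\nu_k(x_t+\kappa_t)\le\min(k,k_t)-\nu_k(x_{t-1}+\kappa_{t-1}).\tag{7}$$
If row $t$ is empty, equality holds for a suitable choice of $x_t$.

Suppose $\lambda^j\in C_k$. Then $n_j(x)\ge\nu_k(x+\kappa_{j-1})$ by (R4). Summing (7) over $t$ gives
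$$g_i\le\max_x\big(n_{\lambda^i}(x)-\nu_k(x+k)\big)-k.$$
The function being maximised has period $l$. It weakly increases on $[-2k,-k]$ and weakly decreases on $[-k,l-2k]$. Since $\nu_k(0)=-k$, we get
$$g_i\le n_{\lambda^i}(-k),$$
with equality if rows $i+1,\dots,j$ are empty.

This proves (1). It also proves (2), by (R4) and descending induction on $i$.

For (3), only the case $i\le N<j$ remains. Maximise successively over $x_{j-1},\dots,x_{N+1}$, using equality in (7). The result is the definition with one appended empty row. ∎

**Lemma 11.** *The gaps are constant on each connected component of $\hat C$.*

*Proof.* Fix $i$ and $j=i^+$. Suppose $\tilde f_\rho$ acts on $\boldsymbol\lambda$ in row $u$. Let $V$ and $V'$ be the path sums for $\boldsymbol\lambda$ and $\tilde f_\rho\boldsymbol\lambda$. Then
$$V'(x)=V(x)+\mathbf 1_{x_u\equiv\rho}-\mathbf 1_{x_{u-1}\equiv\rho},$$
where a term is omitted if its variable does not occur.

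Suppose $V'(x)>V(x)$. Then $i\le u<j$ and $x_u\equiv\rho$. Also $u=i$ or $x_{u-1}\ne x_u$. Let $w>u$ be the least index such that $w=j$, or $x_w\ne x_u$, or $\sigma_w\ne0$. Row $u$ carries the rightmost unmatched $+$, so the next nonzero sign is not $+$. Thus $\sigma_w\le0$.

Let $x^\pm$ be obtained by adding $\pm1$ to each of $x_u,\dots,x_{w-1}$. These equal variables contribute $(n_u-n_w)(x_u)$ to $V$. So the two integers $V(x^\pm)-V(x)$ are at most $1$, and their sum is $1-\sigma_w$.

* If $\sigma_w=0$, then one of the two integers is $1$. Both $x^+$ and $x^-$ are paths, because any inequalities at the ends of the block are strict.
* If $\sigma_w=-1$, then both integers are $1$. At least one of $x^\pm$ is a path, because only the inequality between $x_{w-1}$ and $x_w$ can fail.

In both cases some path has $V$-value $V'(x)$. Hence $\max V'\le\max V$.

For the reverse inequality, use the functions and signs of $\tilde f_\rho\boldsymbol\lambda$, in which row $u$ carries the leftmost unmatched $-$. If $V(x)>V'(x)$, then $x_{u-1}\equiv\rho$, and $u=j$ or $x_u\ne x_{u-1}$. Let $w<u$ be the greatest index such that $w=i$, or $x_{w-1}\ne x_{u-1}$, or $\sigma_w\ne0$. Then $\sigma_w\ge0$. Shifting $x_w,\dots,x_{u-1}$ by $\pm1$ changes $V'$ by two integers that are at most $1$ and have sum $1+\sigma_w$. The same two cases give $\max V\le\max V'$. ∎

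**Proof of Theorem A.** By (6) and Lemma 10(1), $g_i(\mathbf a\delta)=a_i-a_{i^+}$. So Proposition 8 says that a source lies in $\mathcal W$ exactly when it is admissible.

Let $\boldsymbol\lambda\in\mathcal W$. Applying operators $\tilde e_\rho$ stays in $\mathcal W$ and lowers the degree, so it ends at a source in $\mathcal W$. By Lemma 11, $\boldsymbol\lambda$ is admissible.

Conversely, let $\boldsymbol\lambda$ be admissible. By Lemmas 11 and 10(2), every element of its component has nonnegative entries. So applying operators $\tilde e_\rho$ ends at a source, and that source is admissible. By Corollary 7, $\boldsymbol\lambda\in\mathcal W$.

Thus $\mathcal W$ is the set of admissible weights. The statement for a finite sequence of types follows from (2), the last paragraph of §3, and Lemma 10(3). ∎

**Proof of Theorem B.** By (6), we can solve for $\mathbf a$ from the last row upwards. So each orbit $\boldsymbol\lambda+\mathbb Z^N\delta$ in $\prod_{t\le N}\hat C_{k_t}$ contains exactly one tuple with all gaps zero. That tuple is a weight by Lemma 10(2). This gives (1). By (R1), there are $\prod_t\binom l{k_t}$ orbits.

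Suppose $\tilde e_\rho L_Y=L_{Y'}$. Then $L_{Y'}$ is a quotient of $E_\rho\operatorname{Hom}(-,Y)=\operatorname{Hom}(-,\mathrm{res}_\rho Y)$. So $Y'$ is a summand of $\mathrm{res}_\rho Y$. Similarly, $Y$ is a summand of $\mathrm{ind}_\rho Y'$. Hence projectivity of $Y$ is constant on crystal components.

A source of positive degree has $EL_Y=0$. So $Y$ is not a summand of $H_r=H_{r-1}\circ\square$, and is not projective. The projective modules therefore form the component of the empty weight. This is the set where all gaps vanish, which proves (2).

For the infinite sequence of types, every indecomposable projective module occurs. In degree $r$ these are counted by the $l$-regular partitions of $r$ [DJ]. The dominant vectors $\mathbf a$ correspond to $(l-1)$-tuples of partitions. By (1), the generating function is
$$\prod_{l\nmid a}(1-\xi^a)^{-1}\prod_{a\ge1}(1-\xi^{al})^{-(l-1)},$$
which gives (3). ∎

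## 7. Change of order and the corollaries

**Proof of Theorem C.** Put $d=n_t-n_{t+1}$. Up to a constant, $m$ is a running maximum of $d$. It is monotone, and each of its nonzero steps equals the corresponding step of $d$. Also $m(x+l)=m(x)+k_{t+1}-k_t$. By (R1), the functions $n_t-m$ and $n_{t+1}+m$ define rows of the exchanged types. Call this transformation $\mathcal R$.

*$\mathcal R$ preserves the reduced sign word of the two rows.* It preserves the sum of their signs. This sum determines the reduced word, except that $(+,-)$ must be distinguished from $(0,0)$ and $(-,+)$. Let $\Delta$ be the second difference of $m$ at $\rho$, so that the new second sign is $\sigma_{t+1}+\Delta$.

* For $(+,-)$, we have $d(\rho\pm1)=d(\rho)+1$. So $m$ is constant on these three points, and $\Delta=0$.
* For $(0,0)$, the function $d$ is affine on these three points, so $\Delta\ge0$.
* For $(-,+)$, monotonicity gives $\Delta\ge-1$.

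Thus the new pair is $(+,-)$ exactly when the old pair is.

*$\mathcal R$ commutes with $\tilde f_\rho$.* This is now clear if $\tilde f_\rho$ acts in another row. If it acts in one of these two rows, their signs are not $(-,+)$ before or after it acts. So $d$ has no strict local maximum on the class $\rho$, and $m$ is unchanged outside that class. The two images under $\mathcal R$ therefore differ by the addition of one $\rho$-box. The reduced words show that it is the box chosen by $\tilde f_\rho$.

It remains to treat the sources. By Lemma 9, $\mathcal R$ fixes the empty weight. So on $\mathbf a\delta$ it exchanges $a_t$ and $a_{t+1}$.

Consider the simple $L$ of a fixed degree with $EL=0$. By Proposition 8, their highest weights in the two orders give two bijections $\alpha,\alpha'$ onto the same finite set of $(l-1)$-tuples of partitions. A product does not depend on the order of its factors. So (2) gives $\alpha'(L)\le\alpha(L)$ in the first order, for every $L$. This forces $\alpha'=\alpha$, as required. ∎

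**Proof of Corollary D.** The row of size $c$ has function $\lfloor(c-1-x)/l\rfloor$ in type $1$, and $\lfloor(c-1+x)/l\rfloor-x-l+2$ in type $l-1$. Exchanging the two types everywhere replaces $n_t(x)$ by $n_t(-x)-x$, up to a constant independent of the weight. By Lemma 10(1), this preserves the gaps. So assume $k_i=1$.

Put $v_j=n_j$, and for $i<t<j$ put
$$v_t(x)=1+\min_{y\ge x}\big(n_t(x)-n_t(y)+v_{t+1}(y)\big).$$
Then $g_i=\max_x(n_i(x)-v_{i+1}(x))-1$. We claim that
$$v_t(x)=\lfloor(c_t-1-\kappa_{t-1}-x)/l\rfloor.$$

This holds for $t=j$. Assume it for $t+1$, and put $b=c_{t+1}-\kappa_{t-1}$. Then
$$v_t(x)=\min_{y\ge x}\big(n_t(x)-n_t(y)+\lfloor(b-y)/l\rfloor\big).$$
By quasi-periodicity we may take $b-l<x\le b$. Only $y=x$ and $y=b+1$ can be needed for the minimum. The first gives $0$. The second gives $-1$ if $n_t$ is constant on $[x,b+1]$, and is nonnegative otherwise. Constancy holds exactly when $x=b$ and $l\mid c_{t+1}+\lambda_t$. This proves the claim.

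Finally,
$$g_i=\lceil(\lambda_i-c_{i+1}+1)/l\rceil-1=\lfloor(\lambda_i-c_{i+1})/l\rfloor.\qquad∎$$

**Proof of Corollary E.** For $X\in\mathrm{Ver}_p$, let $\mathbf B_X^r$ consist of the summands of direct sums of the $\mathfrak S_r$-modules $\operatorname{Hom}(\mathsf L_k,X^{\otimes r})$, for $1\le k<p$. We use two results of Coulembier [Co]; for the second, see also [CH, §3.2].

* $\mathbf B^r_{\mathsf L_k}$ consists of the modules of type $k$ and degree $r$.
* The simple polynomial representations of $GL(X)$ of degree $r$ correspond bijectively to the indecomposables of $\mathbf B_X^r$. The simple polynomial functors of degree $r$ correspond to those that occur for some $X$.

For $X=\bigoplus_t\mathsf L_{k_t}$, expand $X^{\otimes r}$ multinomially. This shows that the indecomposables of $\mathbf B_X^r$ are exactly the summands of the $M(\boldsymbol\lambda)$ with $|\boldsymbol\lambda|=r$. Now apply Theorems A and B with $q=1$. ∎
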